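\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Small Cubic Non-1-Planar Graphs:\\ A Partial Simplification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pupyrev showed, by extensive computation, that the minimum order of a cubic
non-1-planar graph is $30$. We simplify what we can of the two bounds.
For the upper bound we give a short computer-free proof with $60$ in place
of $30$; the smallest computer-free example we know of had $2048$ vertices.
The proof uses a circle packing to show that a subcubic 1-planar graph of
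order $n$ has algebraic connectivity at most $124/(3n)$. A Cayley graph of
$A_5$ violates this inequality. For the lower bound we give a one-page
deduction of the exact value from Pupyrev's exhaustive searches, which we
take as input.
\end{abstract}

\paragraph{Scope}
This paper falls short of a simpler proof of the full theorem.
Section~\ref{sect:ub} is unconditional and uses no computation, but it reaches
only order $60$. It does not reprove that the Tutte--Coxeter graph or the
Byte graph is non-1-planar. Section~\ref{sect:lb} reaches the exact lower
bound, but depends on five computations from~\cite{Pup26}. Those contain
most of the difficulty, and we have neither repeated nor replaced them.

\section{Introduction}

Ringel~\cite{R65} introduced \emph{1-planar} graphs, those that can be drawn
in the plane with at most one crossing on each edge. Their recognition is
NP-complete~\cite{GB07}. The standard way to certify that a graph is not
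1-planar is to show that it has too many edges, and this is of no use for
cubic graphs. Even the following basic question is therefore hard.

\begin{problem}\label{prob:1}
How few vertices can a cubic non-1-planar graph have?
\end{problem}

Eppstein proposed the Coxeter graph and the Tutte--Coxeter graph as
candidates; see~\cite{Pup26} for the history. Using a SAT solver,
Pupyrev~\cite{oops} found 1-planar drawings of the Coxeter graph and of all
cubic graphs of order at most $24$. He then proved that the answer to
Problem~\ref{prob:1} is $30$~\cite{Pup26}. His upper bound consists of SAT
refutations for the Tutte--Coxeter graph and for a second graph, named Byte,
each taking hours on $48$ cores. His lower bound combines local reductions
with about $18$ million tests.

Far less has been proved without a computer. Dross~\cite{Dross} showed that
a 1-planar graph of minimum degree at least three has girth at most $198$,
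which gives enormous examples. The smallest explicit example of this kind
that we know is the cube-connected cycles graph on $2048$ vertices. It is
given in~\cite{Pup26}, where the idea is credited to Kaufmann, and it relies
on a crossing number bound of S\'ykora and Vr\v{t}o~\cite{SV93}.

We bring the computer-free upper bound down to $60$, twice the true value.
The method is that of Spielman and Teng~\cite{ST07}, who used circle packings
to prove that a planar graph of order $n$ and maximum degree $\Delta$ has
algebraic connectivity at most $8\Delta/n$. What we add is a nine-vertex
planar gadget that replaces a crossing, with weights chosen to keep the
constant small. The resulting bound is just below the algebraic connectivity
of a cubic graph of order $60$. That value, $0.697224\ldots$, appears in the
tables of Exoo, Kolokolnikov, Janssen, and Salamon~\cite{EKJS}; we derive it
by hand.

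For the lower bound we reorganize Pupyrev's argument. The ideas of
prescribing uncrossed edges and of trading a 4-cycle for one more such edge
are his. We work with multigraphs, so that one contraction rule replaces the
case analysis of his Lemma~1. A single induction then replaces his Lemmas~2
and~5 and the four-step derivation that follows them.

Section~\ref{sect:prelim} collects definitions and classical tools.
The upper bound is in Section~\ref{sect:ub}, the lower bound is in
Section~\ref{sect:lb}, and Section~\ref{sect:disc} describes the remaining gap.

\section{Preliminaries}\label{sect:prelim}

Graphs are finite and simple. A \emph{multigraph} may have parallel edges and
loops, a loop contributing two to the degree. \emph{Cubic} means that all
degrees equal three, and \emph{subcubic} that none exceeds three. If two
adjacent edges cross in a 1-planar drawing of a graph, exchanging their
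initial segments removes the crossing. So we may assume that two crossing
edges of a graph have four distinct endpoints.

The \emph{algebraic connectivity} $\mu(G)$ is the second smallest eigenvalue
of the Laplacian of $G$. For cubic $G$ it equals $3-\lambda_2$, where
$\lambda_2$ is the second largest adjacency eigenvalue. The Rayleigh
principle, applied in each coordinate, shows that vectors
$x_v\in\mathbb R^3$ with $\sum_{v\in V(G)}x_v=0$ satisfy
\begin{equation}\label{eq:rayleigh}
\mu(G)\sum_{v\in V(G)}|x_v|^2\le\sum_{uv\in E(G)}|x_u-x_v|^2 .
\end{equation}

A \emph{cap} is a closed circular disk on the unit sphere in $\mathbb R^3$.
Its \emph{center} $x$ lies on the sphere, and its \emph{radius} $r$ is the
Euclidean distance from $x$ to the boundary circle. With this convention
its area is exactly $\pi r^2$. A \emph{cap packing} of a graph $\Gamma$
assigns to each vertex $a$ a cap with center $x_a$ and radius $r_a$, such that
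the caps have disjoint interiors and the caps of adjacent vertices touch.
Comparing areas, and applying the triangle inequality at a point of
contact, we get
\begin{equation}\label{eq:caps}
\sum_{a\in V(\Gamma)}r_a^2\le4,
\qquad
|x_a-x_b|\le r_a+r_b\quad\text{for all }ab\in E(\Gamma).
\end{equation}
We use two published results.
\begin{itemize}
\item Every planar graph has a cap packing (Koebe~\cite{K36}).
\item Suppose that every point of the sphere lies in fewer than half of the
members of a finite family of caps. Then some M\"obius transformation maps the
family to caps whose centers sum to zero (Spielman and
Teng~\cite[Section~4]{ST07}).
\end{itemize}
In a packing, no point lies in three caps. Thus the second result applies to
any five or more caps of a packing. M\"obius transformations map packings to
packings, so we obtain the following.

\begin{lemma}\label{lem:packing}
Let $\Gamma$ be a planar graph and let $U\subseteq V(\Gamma)$ with
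$|U|\ge5$. Then $\Gamma$ has a cap packing with $\sum_{u\in U}x_u=0$.
\end{lemma}

\section{A Cubic Graph of Order 60 Is Non-1-Planar}\label{sect:ub}

We first bound $\mu$ for subcubic 1-planar graphs, and then exhibit a cubic
graph that exceeds the bound.

\subsection{Packing a Crossing}

The \emph{gadget} is the following plane graph, with indices modulo four.
Take a cycle $(u_1,u_2,u_3,u_4)$ of \emph{terminals} and a \emph{hub} $h$
inside it, adjacent to all four terminals. Inside each triangle
$u_iu_{i+1}h$, add a vertex $w_i$ adjacent to its three corners. The gadget
will stand in for a crossing of $u_1u_3$ with $u_2u_4$.

\begin{lemma}\label{lem:gadget}
Every cap packing of the gadget satisfies
\[
|x_{u_1}-x_{u_3}|^2+|x_{u_2}-x_{u_4}|^2
\le\frac{31}{9}\sum_{i=1}^4r_{u_i}^2
+\frac{31}{3}\Bigl(r_h^2+\sum_{i=1}^4r_{w_i}^2\Bigr).
\]
\end{lemma}

\begin{proof}
Write $p_i=x_{u_i}$, $y_i=x_{w_i}$, and $z=x_h$. Let $D$ be the left-hand
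side, and put
\begin{gather*}
S=\sum_i|p_i-p_{i+1}|^2,\qquad W=\sum_i|p_i-z|^2,\\
Y=\sum_i\bigl(|y_i-p_i|^2+|y_i-p_{i+1}|^2+2|y_i-z|^2\bigr).
\end{gather*}
We have $D\le S$, because $S-D=|p_1-p_2+p_3-p_4|^2$. We also have $D\le2W$,
because $|p_i-p_{i+2}|^2\le2|p_i-z|^2+2|p_{i+2}-z|^2$. Next, apply the
identity
\[
4\bigl(|y-a|^2+|y-b|^2+2|y-z|^2\bigr)
=|a-b|^2+2|a-z|^2+2|b-z|^2+|4y-a-b-2z|^2
\]
to $(y,a,b)=(y_i,p_i,p_{i+1})$ and sum over $i$. This gives
$4Y\ge S+4W\ge3D$. Therefore
\[
D=\tfrac12D+\tfrac14D+\tfrac14D\le\tfrac12S+\tfrac12W+\tfrac13Y .
\]
The right-hand side is a weighted sum of $|x_a-x_b|^2$ over the edges $ab$ of
the gadget. By~\eqref{eq:caps}, for every $\tau>0$,
\[
|x_a-x_b|^2\le(r_a+r_b)^2\le(1+\tau)r_a^2+(1+1/\tau)r_b^2 .
\]
We choose $\tau$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llccl}
\toprule
$a$ & $b$ & weight & $\tau$ & bound on $|x_a-x_b|^2$\\
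\midrule
$u_i$ & $u_{i+1}$ & $1/2$ & $1$ & $2r_a^2+2r_b^2$\\
$u_i$ & $h$ & $1/2$ & $2/5$ & $\frac75r_a^2+\frac72r_b^2$\\
$u_i$ or $u_{i+1}$ & $w_i$ & $1/3$ & $1/9$ & $\frac{10}9r_a^2+10r_b^2$\\
$h$ & $w_i$ & $2/3$ & $1/4$ & $\frac54r_a^2+5r_b^2$\\
\bottomrule
\end{tabular}
\end{center}
The total coefficients of the squared radii are then
\begin{align*}
r_{u_i}^2:&\quad
2\cdot\tfrac12\cdot2+\tfrac12\cdot\tfrac75+2\cdot\tfrac13\cdot\tfrac{10}9
=\tfrac{929}{270}<\tfrac{31}9,\\
r_h^2:&\quad
4\cdot\tfrac12\cdot\tfrac72+4\cdot\tfrac23\cdot\tfrac54=\tfrac{31}3,\\
r_{w_i}^2:&\quad
2\cdot\tfrac13\cdot10+\tfrac23\cdot5=10<\tfrac{31}3.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:spectral}
Every subcubic 1-planar graph $G$ of order $n\ge5$ satisfies
$n\,\mu(G)\le124/3$.
\end{theorem}

\begin{proof}
Fix a 1-planar drawing of $G$. Replace each pair of crossing edges by a copy
of the gadget. Its hub is the crossing point, and its terminals are the four
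endpoints in their cyclic order around that point. Neither edge has another
crossing, so the copy can be drawn in a thin neighborhood of the two edges
without crossing anything. Keep the uncrossed edges of $G$, and retain one
edge from each class of parallel edges. The result is a planar graph $\Gamma$
with $V(G)\subseteq V(\Gamma)$. Take the packing of $\Gamma$ given by
Lemma~\ref{lem:packing} with $U=V(G)$.

An uncrossed edge $uv$ of $G$ satisfies $|x_u-x_v|^2\le2r_u^2+2r_v^2$
by~\eqref{eq:caps}. To each pair of crossing edges we apply
Lemma~\ref{lem:gadget}. Add all these inequalities. For $v\in V(G)$, each of
the at most three edges at $v$ contributes at most $31/9$ to the coefficient
of $r_v^2$. Every other vertex of $\Gamma$ belongs to just one gadget, which
contributes $31/3$. Since each $x_v$ is a unit vector, \eqref{eq:rayleigh}
and~\eqref{eq:caps} yield
\[
n\,\mu(G)\le\sum_{uv\in E(G)}|x_u-x_v|^2
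\le\frac{31}3\sum_{a\in V(\Gamma)}r_a^2\le\frac{124}3.\qedhere
\]
\end{proof}

\subsection{A Cayley Graph with a Large Spectral Gap}

Let $X$ be the graph on the alternating group $A_5$ in which $g$ is adjacent
to $gs_1$, $gs_2$, and $gs_3$, where
\[
s_1=(1\,4)(2\,5),\qquad s_2=(2\,4)(3\,5),\qquad s_3=(3\,4)(1\,5).
\]
These are distinct involutions, so $X$ is a cubic graph of order $60$.

\begin{lemma}\label{lem:cayley}
$\mu(X)=(5-\sqrt{13})/2$.
\end{lemma}

\begin{proof}
The adjacency matrix of $X$ is the image of $s_1+s_2+s_3$ in the regular
representation of $A_5$. Its eigenvalues are therefore those of the matrices
$B=\rho(s_1)+\rho(s_2)+\rho(s_3)$, where $\rho$ ranges over the irreducible
representations. The trivial representation occurs once and gives the
eigenvalue $3$. The other four can be realized by real orthogonal matrices,
so $B$ is symmetric. Their dimensions $d$ and characters $\chi$ are as
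follows~\cite{JL}.
\begin{center}
\begin{tabular}{lccc}
\toprule
$d$ & involutions & 3-cycles & 5-cycles\\
\midrule
$3$ (two representations) & $-1$ & $0$ & $(1\pm\sqrt5)/2$\\
$4$ & $0$ & $1$ & $-1$\\
$5$ & $1$ & $-1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

Conjugation by $t=(1\,2\,3)$ permutes $s_1,s_2,s_3$ cyclically, so $B$
commutes with $T=\rho(t)$. Let $U$ be the fixed space of $T$. The other two
eigenspaces of $T$ are complex conjugates of each other, and $B$ is real.
Hence the eigenvalues of $B$ on $U^\perp$ come in equal pairs.

Multiplying from right to left, $s_1s_2=(1\,4\,5\,3\,2)$ and
$s_1t=(1\,5\,2\,3\,4)$. Every $s_is_j$ with $i\ne j$ is conjugate to $s_1s_2$
or its inverse, and every $s_it^{\pm1}$ is conjugate to $s_1t$ or its inverse.
The projection onto $U$ is $(I+T+T^2)/3$. Consequently,
\begin{align*}
\tr B&=3\chi(s_1), & \dim U&=(d+2\chi(t))/3,\\
\tr B^2&=3d+6\chi(s_1s_2), & \tr(B|_U)&=\chi(s_1)+2\chi(s_1t).
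\end{align*}
These four numbers determine the spectrum of $B$.
\begin{itemize}
\item If $d=3$, then $\dim U=1$ and the eigenvalue on $U$ is $\pm\sqrt5$.
As $\tr B=-3$, the remaining pair equals $(-3\mp\sqrt5)/2$, which is negative.
\item If $d=4$, then $\dim U=2$ and $\tr(B|_U)=-2$. As $\tr B=0$, the pair on
$U^\perp$ equals $1$. As $\tr B^2=6$, the eigenvalues on $U$ are $0$ and $-2$.
\item If $d=5$, then $\dim U=1$ and the eigenvalue on $U$ is $1$. Let the others
be $\alpha,\alpha,\beta,\beta$. From $\tr B=3$ and $\tr B^2=15$ we get
$\alpha+\beta=1$ and $\alpha^2+\beta^2=7$. So $\alpha$ and $\beta$ are
$(1\pm\sqrt{13})/2$.
\end{itemize}
Since $\sqrt5<2.3<(1+\sqrt{13})/2<3$, we have $\lambda_2=(1+\sqrt{13})/2$.
\end{proof}

\begin{theorem}\label{thm:sixty}
The cubic graph $X$, of order $60$, is non-1-planar.
\end{theorem}

\begin{proof}
Since $\sqrt{13}<3.61$, Lemma~\ref{lem:cayley} gives
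$60\,\mu(X)=30(5-\sqrt{13})>41.7>124/3$. Now apply
Theorem~\ref{thm:spectral}.
\end{proof}

\section{Subcubic Graphs of Order Less Than 30 Are 1-Planar,\\
Given the Searches}\label{sect:lb}

Let $G$ be a subcubic multigraph and let $F\subseteq E(G)$. Call the pair
$(G,F)$ \emph{drawable} if some 1-planar drawing of $G$ has no crossing on
any edge of $F$. The computational input is the following statement, which
merges Facts~1--5 of~\cite{Pup26}. We do not prove it.

\begin{fact}[Pupyrev, by computer]\label{fact:search}
Let $G$ be a biconnected nonplanar cubic graph of order $n$, and let
$F\subseteq E(G)$ satisfy $|F|\le3$ and $n+2|F|\le28$. If $n\le22$ and $G$
has girth at least four, or if $n\ge24$ and $G$ has girth at least five, then
$(G,F)$ is drawable.
\end{fact}

\begin{theorem}\label{thm:lower}
Assume Fact~\ref{fact:search}. Then $(G,F)$ is drawable for every subcubic
multigraph $G$ and every $F\subseteq E(G)$ with $|F|\le3$ and
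$|V(G)|+2|F|\le29$. In particular, every subcubic graph of order less than
$30$ is 1-planar.
\end{theorem}

\subsection{Two Reductions}

In the first lemma, loops and pairs of parallel edges count as cycles. We
form $G/K$ by deleting the edges of $K$ and identifying its vertices; all
other edges are kept.

\begin{lemma}\label{lem:contract}
Let $K$ be a cycle of length at most three in a subcubic multigraph $G$, or a
non-loop edge with an endpoint of degree at most two. Then $G/K$ is subcubic.
If $(G/K,F\setminus E(K))$ is drawable, then so is $(G,F)$.
\end{lemma}

\begin{proof}
At most three ends of edges outside $E(K)$ lie at vertices of $K$, so $G/K$
is subcubic. Up to reflection, these ends have only one cyclic order. Hence
$K$ can be restored, with no new crossing, in a small disk around the
contracted vertex.
\end{proof}

\begin{lemma}\label{lem:square}
Let $G$ be a triangle-free cubic graph with a 4-cycle, and let $|F|\le2$.
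There is a cubic multigraph $H$ with $|V(H)|=|V(G)|-2$ and a set
$F_H\subseteq E(H)$ with $|F_H|\le|F|+1$ such that $(G,F)$ is drawable
whenever $(H,F_H)$ is.
\end{lemma}

\begin{proof}
Let the cycle be $(v_0,v_1,v_2,v_3)$. Put $c_i=v_iv_{i+1}$, with indices
modulo four, and let $e_i$ be the third edge at $v_i$. The $e_i$ are
distinct, since the cycle has no chord. Choose the labels so that
$c_3\notin F$. One of $e_1,e_2$ lies outside $F$ if $c_1\in F$, and after
reflecting the labels we may take it to be $e_1$. Put $g=c_1$ if
$c_1\notin F$, and $g=e_1$ otherwise. In both cases $g\notin F$.

Obtain $H$ by deleting $c_3$ and contracting $c_0$ and $c_2$. Let
$F_H=(F\setminus\{c_0,c_2\})\cup\{c_1,g\}$. Only $g$ is new, so
$|F_H|\le|F|+1$.

Suppose $H$ is drawn with $F_H$ uncrossed, and take a thin disk around $c_1$.
Up to reflection, the edges leave the disk in the order $(e_0,e_1,e_2,e_3)$
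or $(e_0,e_1,e_3,e_2)$. Inside the disk, put the $v_i$ at the corners of a
square in the same order, and draw the 4-cycle with straight segments. The
first order creates no crossing. In the second, $c_1$ and $c_3$ are the two
diagonals. If $g=c_1$, keep their crossing. If $g=e_1$, reroute $c_3$ outside
the square, past the corner $v_1$, so that it crosses only $e_1$. Thus the
only possible new crossing is between $c_3$ and $g$. Neither edge is in $F$,
and neither is crossed elsewhere.
\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a counterexample $(G,F)$ with $|V(G)|+|E(G)|$ minimum. Clearly $G$ is
nonplanar. It is connected, since components can be drawn separately. It has
no bridge: otherwise, draw the two sides separately, each with its end of the
bridge on the outer face, and join them by an uncrossed edge.

By Lemma~\ref{lem:contract}, $G$ is simple, cubic, and triangle-free. A cut
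vertex of a cubic graph is incident with a bridge, so $G$ is biconnected. Its
order $n$ is even, so $n+2|F|\le28$. Fact~\ref{fact:search} now forces
$n\ge24$ and a 4-cycle in $G$. In particular $|F|\le2$. The smaller pair
$(H,F_H)$ from Lemma~\ref{lem:square} has $|F_H|\le3$ and
$|V(H)|+2|F_H|\le n+2|F|$. It is drawable by minimality, and hence so is
$(G,F)$, a contradiction.
\end{proof}

\section{Discussion}\label{sect:disc}

Can the upper bound of $30$ be proved by hand? Let $c$ be the supremum of
$n\,\mu(G)$ over all cubic 1-planar graphs. The Coxeter graph is
1-planar~\cite{oops} and has $n=28$ and $\mu=1$. With
Theorem~\ref{thm:spectral}, this gives $28\le c\le124/3$. The Tutte--Coxeter
graph has $n=30$ and $\mu=1$, so a proof that $c<30$ would show that it is
non-1-planar. We do not know whether $c<30$ is true.

The lower bound seems further out of reach. Fact~\ref{fact:search} covers,
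among others, more than four million graphs of order $28$ and girth at least
six. No reduction used here or in~\cite{Pup26} applies to them, and we know
of no uniform way to draw them.

\end{document}
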